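\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tR}{\widetilde R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{Complete Delocalization in the Paramagnetic Phase\\ of the Quantum Random Energy Model}
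\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quantum random energy model $H=U-\Gamma A$ on the Hamming cube $\{\pm1\}^N$, for any transverse field $\Gamma$ above the critical value $\beta_c=\sqrt{2\log 2}$. We determine every entry of the ground state $\psi_0$ up to a relative error $O(N^{-1/2})$. In particular, $2^N\|\psi_0\|_\infty^2$ converges to $\Gamma^2/(\Gamma-\beta_c)^2$. This proves the bound $\|\psi_0\|_\infty^2\le 2^{-N+o(N)}$ conjectured by Manai and Warzel.

At energy densities below $-\beta_c$, the spectrum consists of narrow bands. We prove the same optimal exponent for every eigenvector in the bulk of every such band, including the bands of extensive excitation energy. The main step is an isotropic local law, almost down to the level spacing, for the effective Hamiltonian of a band, which is a nonlinear function of the disorder with strongly correlated entries.
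\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derrida's random energy model \cite{Der} assigns to each configuration $x\in\{\pm1\}^N$ an independent Gaussian energy $U_x$ with mean zero and variance $N$. Its lowest energy is asymptotically $-\beta_cN$, where $\beta_c=\sqrt{2\log2}$. Adding a transverse magnetic field gives the quantum random energy model (QREM)
\begin{equation}\label{eq:H}
H=U-\Gamma A,
\end{equation}
where $U$ is diagonal and $A$ is the adjacency matrix of the cube. This is an Anderson model on a graph whose degree is the logarithm of its volume. It is a standard test case for quantum annealing \cite{JKKM} and for many-body localization \cite{LPS,FFI}.

The thermodynamic phase diagram was predicted by Goldschmidt \cite{Gol} and proved by Manai and Warzel \cite{MW20}. At zero temperature the model is a spin glass for $\Gamma<\beta_c$ and a quantum paramagnet for $\Gamma>\beta_c$. The low-energy eigenvectors were analyzed in \cite{MW}. For $\Gamma<\beta_c$ they are localized near single configurations. For $\Gamma>\beta_c$ the ground state $\psi_0$ is close in $\ell^2$ to a constant vector, and
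\begin{equation}\label{eq:MW}
\|\psi_0\|_\infty^2\le 2^{-N}\exp\Big(N\,\mathsf h\Big(\frac{\beta_c+\varepsilon}{2\Gamma}\Big)+o(N)\Big)
\end{equation}
for small $\varepsilon>0$, where $\mathsf h$ is the binary entropy. The second factor is exponentially large for every $\Gamma$. The same paper improves \eqref{eq:MW} for $\Gamma$ close to $\beta_c$, and gives non-optimal bounds for the excited states below $-\beta_cN$. In \cite[Section 1.2.1]{MW}, Manai and Warzel conjecture that $\|\psi_0\|_\infty^2\le2^{-N+o(N)}$, and they note that the optimal rates for excited states are not known. We are not aware of a later improvement of these bounds.

In this paper we prove the conjecture for all $\Gamma>\beta_c$, in the stronger form
\[
\psi_0(x)=2^{-N/2}\,\frac{\Gamma}{\Gamma+U_x/N}\,\big(1+O(N^{-1/2})\big)\qquad\text{for all }x.
\]
We also treat the excited states. Each eigenvalue $-\Gamma(N-2j)$ of $-\Gamma A$ that is well below $-\beta_cN$ splits into a band of $\binom Nj$ eigenvalues of $H$. We show that all eigenvectors in the bulk of all these bands satisfy $\|\psi\|_\infty^2\le2^{-N+o(N)}$. For $j$ proportional to $N$, this is not a perturbative statement. The $j$-th eigenspace of $A$ contains unit vectors with squared entries as large as $2^{-N}\binom Nj$, and one has to show that the disorder does not select them. The physics literature regards the disorder as a random matrix acting within each band \cite{LPS,FFI}. Our proof justifies this picture at the level of the Green's function.

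\medskip

We now describe the argument. As in \cite{MW}, we start from a Schur complement. It reduces the $j$-th band to a matrix $F$ of size $D=\binom Nj$. It also produces, for each configuration $x$, a \emph{dressed vector} $\varphi_x\in\mathbb R^D$. The entries of the eigenvectors of $H$ are the overlaps of these vectors with null vectors of $F$. Up to normalization,
\begin{equation}\label{eq:intro}
\frac{\partial F}{\partial U_b}=\varphi_b\varphi_b^*,\qquad \frac{\partial\varphi_x}{\partial U_b}=-R_{xb}\,\varphi_b,
\end{equation}
where $R$ is the resolvent with the band removed. The second identity bounds the gradient of the dressed vectors by the dressed vectors themselves, with a small coefficient. Gaussian concentration therefore gives a closed inequality for $\max_x\|\varphi_x\|$, and symmetry identifies the mean. This already proves the conjecture.

For the excited states we need a local law for $F$. The nonlinear part of $F$ is smaller than the band width by only a power of $N$, while the level spacing is exponentially smaller, so the nonlinear part cannot be neglected. We run the disorder as a Brownian motion and replace $F$ by its Doob martingale. This removes all drift, at the price of a noise that is only approximately a sum of rank-one terms. We then follow the resolvent along the characteristic of the semicircle law, as in \cite{SW,DY}, together with two-resolvent quantities, as in \cite{YY}. Their martingale terms are summed by Ward's identity before absolute values are taken, a device also used for band matrices in \cite{DYYY}.

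The flow has two regimes. On scales down to a small negative power of $D$, we use an $\ell^4$ bound valid for all vectors of the band, and the fact that the covariance of the noise is self-averaging. On smaller scales the dressed vectors hardly move, and we close a system consisting of the resolvent entries, the $\ell^4$ norms of its rows, and the operator norms of two Hadamard squares.

\medskip
\noindent{\bf Notations.}
We write $n=2^N$. Configurations are denoted by $x,y,b$, their Hamming distance by $d(x,y)$, and the basis vectors by $\e_x$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\circ$ is the entrywise product. Linear maps on matrices are measured in the operator norm induced by the Hilbert--Schmidt norm $\|\cdot\|_{\HS}$. Constants $c,C>0$ may change from line to line, $X\lesssim Y$ means $X\le CY$, and $N$ is always large. An estimate holds \emph{with overwhelming probability} (w.o.p.) if, for each fixed $L$, it holds with probability at least $1-e^{-LN}$, with constants that may depend on $L$.

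\section{The model and main results}

\subsection{Main results}

Let $H$ be as in \eqref{eq:H}, with $U_x=\sqrt N B_x$ and $(B_x)$ independent standard Gaussians. The eigenvalues of $A$ are $N-2j$, $0\le j\le N$. Let $P_j$ be the corresponding projections and $D_j=\binom Nj$ their ranks. List the eigenvalues of $H$ in increasing order, and divide the list into consecutive blocks of lengths $D_0,D_1,\dots$. We call the $j$-th block the $j$-th \emph{band}. Its eigenvalues are denoted by $\lambda_{j,k}$, $1\le k\le D_j$, and its normalized eigenvectors by $\psi_{j,k}$. The ground state $\psi_0=\psi_{0,1}$ is chosen positive.

\begin{theorem}[Ground state]\label{thm:gs}
Let $\Gamma>\beta_c$. With probability at least $1-e^{-cN}$,
\[
\max_x\Big|2^{N/2}\psi_0(x)-\frac{\Gamma}{\Gamma+U_x/N}\Big|\le CN^{-1/2}.
\]
Consequently, $2^N\|\psi_0\|_\infty^2\to\Gamma^2/(\Gamma-\beta_c)^2$ in probability.
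\end{theorem}

Fix $\delta>0$ with $\beta_c+4\delta<\Gamma$, and let
\[
\mathcal J=\{j\ge0:\ \Gamma(N-2j)\ge(\beta_c+4\delta)N\}.
\]
Since $\delta$ is arbitrary, these bands cover all energy densities strictly below $-\beta_c$.

\begin{theorem}[Excited states]\label{thm:ex}
Let $\Gamma>\beta_c$ and fix $\kappa,\tau>0$. With probability at least $1-e^{-cN}$, the following hold for all $j\in\mathcal J$.
\begin{enumerate}
\item[(a)] For all $k$, we have $\|\psi_{j,k}\|_\infty^2\le C\,2^{-N}D_j$.
\item[(b)] For $\kappa D_j\le k\le(1-\kappa)D_j$, we have $\|\psi_{j,k}\|_\infty^2\le2^{-N}e^{\tau N}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in (b) is optimal, since every unit vector has an entry of modulus at least $2^{-N/2}$. For $j=o(N)$, part (a) gives this exponent for the whole band. When $j$ is proportional to $N$, we prove only (a) for the eigenvectors at the two edges of the band. We make no claim about energy densities in $[-\beta_c,\beta_c]$.
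\end{remark}

\subsection{The effective Hamiltonian of a band}

We first truncate the potential. Let $\vartheta$ be the odd function with
\[
\vartheta'(u)=\exp\big(-(|u|-(\beta_c+\delta)N)_+/(\delta N)\big),
\]
and put $V_x=\vartheta(U_x)$. Then $|V_x|\le(\beta_c+2\delta)N$, and $V=U$ with probability at least $1-e^{-cN}$. From now on $H=V-\Gamma A$.

Let $P_<$ be the projection onto the eigenvalues of $A$ of modulus larger than $N^{9/10}$, and let $P_>=1-P_<$. Let $\Omega$ be the event
\[
\max_{k\in\{1,2,4\}}\|P_<(V^k-\E V^k)P_<\|\le N^{-1},
\]
and let $\Omega'$ be the same event with $2N^{-1}$ in place of $N^{-1}$. Let $\chi\in[0,1]$ be a piecewise linear function of this maximum that equals $1$ on $\Omega$ and vanishes outside $\Omega'$.

Fix $j\in\mathcal J$, and abbreviate
\[
P=P_j,\qquad D=D_j,\qquad \gamma=D/n\le e^{-cN},\qquad W=\sqrt{N\gamma}.
\]
We identify the range of $P$ with $\C^D$ through the real Walsh basis. The unit vectors $p_x=\gamma^{-1/2}P\e_x$ satisfy $\gamma\sum_xp_xp_x^*=I$. The automorphism group of the cube acts irreducibly on $\C^D$, and the only vectors fixed by the stabilizer of $x$ are the multiples of $p_x$. Put
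\[
E_j=-\Gamma(N-2j)-\frac{N}{\Gamma(N-2j)},\qquad I_j=[E_j-\Gamma/2,\,E_j+\Gamma/2].
\]
For $E\in I_j$ we have $V_x-E\ge\delta N$. Let $R$ be the inverse of $(1-P)(H-E)(1-P)$ on the range of $1-P$, extended by zero, and define
\[
\Phi=(1-RV)P,\qquad F=P(H-E)\Phi,\qquad \varphi_x=\gamma^{-1/2}\Phi^*\e_x .
\]
Then $P\Phi=P$, and the eigenvectors of $H$ with eigenvalue $E$ are the vectors $\Phi v$ with $Fv=0$. Differentiation gives
\begin{equation}\label{eq:der}
\frac{\partial F}{\partial V_b}=\gamma\varphi_b\varphi_b^*,\qquad
\frac{\partial\varphi_x}{\partial V_b}=-R_{xb}\varphi_b,\qquad
\partial_EF=-\Phi^*\Phi,\qquad\partial_E\Phi=R\Phi .
\end{equation}

The first lemma is a version of the description of the spectrum in \cite{MW}, with the much smaller failure probability that we need.

\begin{lemma}[Reduction]\label{lem:red}
We have $\P(\Omega^c)\le e^{-N^5}$. On $\Omega'$, for $j\in\mathcal J$ and $E\in I_j$, the matrix $R$ exists and
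\[
\|R\|\lesssim1,\qquad \|\Phi-P\|+\|F-(E_j-E)\|\lesssim N^{-1/10}.
\]
The number of eigenvalues of $H$ below $E$ is $D_0+\dots+D_{j-1}$ plus the number of negative eigenvalues of $F$. In particular, the $j$-th band lies in $I_j$.
\end{lemma}

\begin{lemma}[Dressed vectors]\label{lem:frame}
Let $a_x=E/(E-V_x)$. For every fixed $L\ge1$, uniformly in $j\in\mathcal J$ and $E\in I_j$,
\[
\Big\|\chi\max_x\|\varphi_x-a_xp_x\|\Big\|_{L^{LN}(\P)}\lesssim N^{-1/2}.
\]
\end{lemma}

By irreducibility, $\E\chi^2F$ is a scalar. Define
\[
M=M(E)=W^{-1}(\chi^2F-\E\chi^2F),\qquad f_x=\chi\,\vartheta'(U_x)^{1/2}\varphi_x .
\]
Let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law on $[-2,2]$.

\begin{lemma}[Local law]\label{lem:ll}
Fix $\alpha_0,\kappa>0$, and let $\fa>0$ be sufficiently small. Let $j\in\mathcal J$ with $j\ge\alpha_0N$, let $E\in I_j$, and let
\[
z=\xi+\ii\eta,\qquad|\xi|\le2-\kappa,\qquad\eta=e^{2\fa N}/D .
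\]
There is a deterministic $m=m_{\rm sc}(z)+o(1)$ such that, with probability at least $1-e^{-10N}$,
\[
\max_{x,y}\big|\ip{f_x}{((M-z)^{-1}-m)f_y}\big|\le e^{-\fa N/3}.
\]
All estimates are uniform in $j,E,\xi$.
\end{lemma}

\subsection{Proof of the main results}

We work on the event $\Omega\cap\{V=U\}$, where $f_x=\varphi_x$. Apply Lemma \ref{lem:frame} and Markov's inequality on an $n^{-1}$-net of each $I_j$. Since $\|\partial_E\varphi_x\|\lesssim\sqrt n$, we obtain, with probability at least $1-e^{-cN}$,
\begin{equation}\label{eq:unif}
\|\varphi_x-a_xp_x\|\lesssim N^{-1/2}\qquad\text{for all }x,\ j\in\mathcal J,\ E\in I_j .
\end{equation}
Note that $c\le a_x\le C$.

\begin{proof}[\bf Proof of Theorem \ref{thm:gs}]
Take $j=0$ and $E=\lambda_{0,1}=-\Gamma N+O(1)$. By \eqref{eq:unif}, the ground state is proportional to a vector with entries $n^{-1/2}(a_x+O(N^{-1/2}))$. On $\Omega$ we have $n^{-1}\sum_xV_x^2\lesssim N$, so this vector has norm $1+O(N^{-1/2})$. Moreover, $a_x=\Gamma/(\Gamma+U_x/N)+O(N^{-1})$. The last assertion follows from $N^{-1}\min_xU_x\to-\beta_c$.
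\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ex}]
An eigenvector $\psi$ with eigenvalue $\lambda\in I_j$ equals $\Phi v/\|\Phi v\|$, where $\|v\|=1$ and $F(\lambda)v=0$. Since $\|\Phi v\|\ge1$,
\begin{equation}\label{eq:psi}
|\psi(x)|^2\le\gamma\,|\ip{\varphi_x(\lambda)}{v}|^2 .
\end{equation}
Together with \eqref{eq:unif}, this proves (a). It also proves (b) for $j<\alpha_0N$, if $\alpha_0$ is small in terms of $\tau$.

Let $j\ge\alpha_0N$, and put $\xi(E)=-W^{-1}\E\chi^2F(E)$, so that $F(E)=W(M(E)-\xi(E))$. By Lemma \ref{lem:red} and \eqref{eq:der}, the function $\xi$ is increasing and its range contains $[-2,2]$. Choose $\kappa_1>0$ so that the semicircle law gives mass more than $1-\kappa/2$ to $[-2+3\kappa_1,2-3\kappa_1]$. Define $E_\pm$ by $\xi(E_\pm)=\pm(2-2\kappa_1)$. We apply Lemma \ref{lem:ll}, with $\fa<\tau/3$, in two ways.

First take $E=E_\pm$, and let $\xi$ run over an $n^{-3}$-net of $[-2+\kappa_1,2-\kappa_1]$. Average the estimate over $x=y$, and use $\gamma\sum_x\varphi_x\varphi_x^*=\Phi^*\Phi=I+o(1)$. We get $D^{-1}\im\tr(M-z)^{-1}=\im m_{\rm sc}(z)+o(1)$ on this interval. Hence at most $(\kappa/2+o(1))D$ eigenvalues of $M(E_\pm)$ lie outside $(-2+2\kappa_1,2-2\kappa_1)$. By the counting statement in Lemma \ref{lem:red}, every $\lambda=\lambda_{j,k}$ in (b) belongs to $[E_-,E_+]$.

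Next let $E$ run over an $n^{-1}$-net of $[E_-,E_+]$, with $z=\xi(E)+\ii\eta$. Choose $E$ with $|E-\lambda|\le n^{-1}$. Since $(nW)^{-1}\le\eta$, we have $\|(M(E)-z)v\|\lesssim\eta$. Ward's identity and Lemma \ref{lem:ll} give
\[
\|(M(E)-\bar z)^{-1}\varphi_x(E)\|^2=\eta^{-1}\im\ip{\varphi_x(E)}{(M(E)-z)^{-1}\varphi_x(E)}\lesssim\eta^{-1}.
\]
Therefore $|\ip{\varphi_x(E)}v|^2\lesssim\eta$. By \eqref{eq:psi} and \eqref{eq:der}, we conclude that $|\psi(x)|^2\lesssim\gamma\eta+n^{-2}\lesssim e^{2\fa N}/n$.
\end{proof}

It remains to prove the three lemmas. We do this in four steps.

\medskip
\noindent{\bf Step 1} (Dressed vectors). We prove Lemmas \ref{lem:red} and \ref{lem:frame}, and show that $R$ is nearly local.

\noindent{\bf Step 2} (Covariance). We show that the covariance of the martingale of $M$ is exponentially close to a deterministic operator with a spectral gap.

\noindent{\bf Step 3} (Large scales). We follow the resolvent down to the scale $e^{-\fd N}$, for a small constant $\fd$.

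\noindent{\bf Step 4} (Small scales). We continue to the scale $\eta$, which proves Lemma \ref{lem:ll}.

\subsection{Concentration inequalities}

We use two standard tools. Write $\partial_b=\partial/\partial B_b$, and let $Z$ be a Lipschitz function of a standard Gaussian vector, with values in matrices of size at most $n^2$. Pisier's Gaussian inequality \cite{Pis} and the noncommutative Khintchine inequality \cite{LP} give, for $p\ge N$,
\begin{equation}\label{eq:pisier}
\big\|\,\|Z-\E Z\|\,\big\|_{L^p}\lesssim\sqrt p\,\Big\|\,\Big\|\sum_b\partial_bZ\,\partial_bZ^*\Big\|^{1/2}+\Big\|\sum_b\partial_bZ^*\,\partial_bZ\Big\|^{1/2}\Big\|_{L^p}.
\end{equation}
For scalar or vector valued $Z$, the same bound holds for all $p\ge2$, with $(\sum_b\|\partial_bZ\|^2)^{1/2}$ inside the last norm.

Next let $Z_t=\int_0^t\sum_bZ_b\,\dd B_b$ be a continuous martingale with values in such matrices. Put $[Z]_t=\int_0^t(\|\sum_bZ_bZ_b^*\|+\|\sum_bZ_b^*Z_b\|)\,\dd t'$. Then w.o.p., for all $t$,
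\begin{equation}\label{eq:mart}
\|Z_t\|\lesssim\sqrt{N[Z]_t}+e^{-N^2},
\end{equation}
provided that $[Z]_1\le e^{CN}$. Indeed, for Hermitian $Z$, It\^o's formula shows that $\tr\exp(\lambda Z_t-\frac{\lambda^2}2\int_0^t\sum_bZ_b^2\,\dd t')$ is a supermartingale, and one takes a union bound over dyadic $\lambda$. The general case follows by Hermitian dilation.

The gradient of $\chi$ vanishes on $\Omega$, and all quantities that multiply it below are bounded by $e^{CN}$. By Lemma \ref{lem:red}, the resulting terms are at most $e^{-N^3}$ in $L^{LN}$. By Doob's inequality, the same is true of their conditional expectations, uniformly in time. These terms affect none of our estimates, and we omit them from the formulas.

\section{Step 1: Estimates on the dressed vectors}

\begin{proof}[\bf Proof of Lemma \ref{lem:red}]
The diagonal entries of $P_<$ are at most $2\exp(-N^{4/5}/2)$. The matrix $P_<(V^k-\E V^k)P_<$ is a sum of independent terms $(V_x^k-\E V_x^k)P_<\e_x\e_x^*P_<$, with coefficients $O(N^4)$. The matrix Hoeffding inequality \cite{Tro} thus gives the bound on $\P(\Omega^c)$.

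On $\Omega'$ we have $\|VP_<\|\lesssim\sqrt N$ and $\|V^2P_<\|\lesssim N$. Also $P_>(H-E)P_>\ge\delta N/2$ on the range of $P_>$. Its inverse $R'$ satisfies $\|R'\|\lesssim N^{-1}$ and
\[
R'=-E^{-1}P_>+E^{-1}R'P_>HP_> .
\]
Since $\|P_>HP_>VP_<\|\lesssim N^{9/10}\sqrt N$, we obtain $P_<VR'VP_<=-(N/E)P_<+O(N^{-1/10})$. The Schur complement of $H-E$ on the range of $P_<$ is therefore
\[
P_<(H-E)P_<-P_<VR'VP_<=\sum_{i:\,|N-2i|>N^{9/10}}\big(2\Gamma(i-j)+E_j-E\big)P_i+O(N^{-1/10}).
\]
For $i\ne j$ the coefficient has modulus at least $3\Gamma/2$, and it is negative exactly when $i<j$. A second Schur complement, onto the range of $P$, gives the bounds on $R$, $\Phi$ and $F$. The counting statement is the additivity of inertia under Schur complements. Finally, $F$ is positive at the left end of $I_j$ and negative at the right end.
\end{proof}

\begin{lemma}[Locality]\label{lem:loc}
There is an integer $\ell\asymp N$ such that the volume $\mathsf v$ of a ball of radius $\ell$ satisfies $\gamma\mathsf v\le e^{-cN}$, and such that the following holds on $\Omega'$. For all $x$,
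\begin{equation}\label{eq:Rrow}
\|R\e_x-(V_x-E)^{-1}\e_x\|\lesssim N^{-3/2}.
\end{equation}
Moreover, $R=R^0+R^1$ with real symmetric matrices satisfying
\begin{equation}\label{eq:split}
(R^0_{xy})^2\le N^{-2}\omega_{xy},\qquad\|R^1\e_x\|\le e^{-cN}.
\end{equation}
Here $\omega$ is deterministic, symmetric and nonnegative, its row sums are $O(1)$, and $\omega_{xy}=0$ if $d(x,y)>\ell$.
\end{lemma}

\begin{proof}
Let $J=(V-E)^{-1}$. From $R(H-E)=1-\Phi P$ and $(H-E)J=1-\Gamma AJ$ we get
\[
R=J-\Phi PJ+R\,\Gamma AJ .
\]
Iterating, with $w_k=(\Gamma AJ)^k\e_x$,
\[
R\e_x=\sum_{k<\ell}Jw_k-\Phi P\sum_{k<\ell}Jw_k+Rw_\ell .
\]
Entrywise, $|w_k|\le\bar w_k:=(\Gamma A/(\delta N))^k\e_x$. On vectors supported in a ball of radius $k-1$, the operator $A$ has norm at most $2\sqrt{kN}$. Hence $\|\bar w_k\|\le(C\sqrt{k/N})^k$. Choose $\ell/N$ so small that $C\sqrt{\ell/N}\le1/2$ and $\gamma\mathsf v\le e^{-cN}$. A unit vector $w$ supported in a ball of radius $\ell$ has $\|Pw\|^2\le\gamma\mathsf v$. So the last two terms are $O(e^{-cN})$, and \eqref{eq:Rrow} follows.

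Now put $\omega_{xy}=4\delta^{-2}(\sum_{k<\ell}\bar w_k(y))^2$. Let $R^0$ keep the entries of $R$ that satisfy the first bound in \eqref{eq:split}, and let $R^1=R-R^0$. Each entry of $R^1\e_x$ is at most twice the corresponding entry of the $O(e^{-cN})$ remainder, in modulus.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:frame}]
Let $\widehat\varphi_x=\varphi_x/a_x=(1-V_x/E)\varphi_x$. By \eqref{eq:der},
\[
\frac{\partial\widehat\varphi_x}{\partial V_b}=-a_x^{-1}\Big(R_{xb}-\frac{\mathbf 1_{x=b}}{V_x-E}\Big)\varphi_b .
\]
The diagonal entry of $R$ cancels to leading order. By \eqref{eq:Rrow}, $\sum_b\|\partial_b\widehat\varphi_x\|^2\lesssim N^{-2}\max_b\|\varphi_b\|^2$.

By symmetry, $\E\chi\widehat\varphi_x=\nu p_x$, with $\nu$ independent of $x$. To compute $\nu$, note that
\[
\gamma\sum_x\ip{p_x}{\widehat\varphi_x}=D-E^{-1}\tr PV\Phi,\qquad PV\Phi=F+(\Gamma(N-2j)+E)P=O(1).
\]
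Hence $\nu=1+O(N^{-1})$.

Let $p=LN$, and let $y=\|\chi\max_x\|\widehat\varphi_x-p_x\|\|_{L^p}$, which is finite. Taking the maximum over $x$ costs a factor $n^{1/p}\le2$. Thus \eqref{eq:pisier} gives
\[
y\lesssim N^{-1}+\sqrt p\,N^{-1}\big\|\chi\max_b\|\varphi_b\|\big\|_{L^p}\lesssim N^{-1/2}(1+y).
\]
It follows that $y\lesssim N^{-1/2}$.
\end{proof}

This completes the proofs of Theorem \ref{thm:gs} and Theorem \ref{thm:ex}(a). In the rest of the paper we fix $j\ge\alpha_0N$ and $E\in I_j$. By \eqref{eq:der},
\begin{equation}\label{eq:der2}
\partial_bM=\sqrt\gamma\,f_bf_b^*,\qquad\partial_bf_x=-\sqrt N\,\tR_{xb}f_b,
\end{equation}
where
\[
\tR_{xb}=\vartheta'(U_x)^{1/2}R_{xb}\,\vartheta'(U_b)^{1/2}-\tfrac12\mathbf 1_{x=b}(\log\vartheta')'(U_x)
\]
on $\Omega'$, and $\tR=0$ elsewhere. The second term is $O(N^{-1})$. So $\|\tR\|\lesssim1$, and $\tR=\tR^0+\tR^1$ satisfies \eqref{eq:split} after we enlarge $\omega_{xx}$ by a constant. Also $|1-\vartheta'(U_x)^{1/2}|\lesssim|V_x|/N$. Lemma \ref{lem:red} therefore gives
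\begin{equation}\label{eq:tight}
\gamma\sum_xf_xf_x^*\lesssim1,\qquad\text{and, on }\Omega,\qquad\gamma\sum_x(f_x-p_x)(f_x-p_x)^*\lesssim N^{-1/5}.
\end{equation}

\section{Step 2: Self-averaging of the covariance}

Realize $B=B(1)$, where $B(t)$ is a standard Brownian motion in $\mathbb R^n$. Let $\E_t$ be the conditional expectation given the path up to time $t$. Define
\[
\Psi_x=\Psi_x(t)=\E_tf_xf_x^*,\qquad S_t[Y]=\gamma\sum_x\Psi_xY\Psi_x,\qquad\bar S_t=\E S_t .
\]
The map $S_t$ is self-adjoint and positive semidefinite for the Hilbert--Schmidt inner product. By irreducibility, $\bar S_t[I]=\sigma_tI$ for a scalar $\sigma_t$.

\begin{lemma}\label{lem:cov}
The following hold uniformly in $t\in[0,1]$.
\begin{enumerate}
\item[(i)] $\sigma_t=1+o(1)$, and $\bar S_t\le1-\beta_c/\Gamma+o(1)$ on traceless matrices.
\item[(ii)] $\ip{vw^*}{\bar S_t[vw^*]}\le e^{-cN}\|v\|^2\|w\|^2$ for all $v,w\in\C^D$.
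\item[(iii)] W.o.p., $\sup_t\big(\|S_t-\bar S_t\|+\|S_t[I]-\sigma_tI\|\big)\le e^{-cN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be the endpoint of a Brownian motion that agrees with $B(\cdot)$ up to time $t$ and is independent afterwards. Let $f'_x=f_x(B')$, and define
\[
\cT h=\sqrt\gamma\sum_xh_xf_xf_x'^*,\qquad\mathfrak S=\cT\cT^*,\qquad K=1+\max_x(\|f_x\|+\|f'_x\|).
\]
Then $S_t=\E_t\mathfrak S$. By \eqref{eq:tight}, $\|\cT\|\lesssim K$. By Lemma \ref{lem:frame}, $\|K\|_{L^{LN}}\lesssim1$ for each fixed $L$.

\emph{Proof of (i).} Let $\cT_0$ be defined like $\cT$, with $p_x$ in place of $f_x$ and $f'_x$. Since $(\cT^*Y)_x=\sqrt\gamma\ip{f_x}{Yf'_x}$, the second bound in \eqref{eq:tight} gives $\|\cT-\cT_0\|\lesssim KN^{-1/10}$ when both $B$ and $B'$ are in $\Omega$. Hence $\|\bar S_t-\cT_0\cT_0^*\|=o(1)$.

The matrix $\cT_0^*\cT_0$ has entries $P_{xy}^2/\gamma$, so it is diagonal in the Walsh basis. Its eigenvalue on the Walsh function of a set $\mathsf T\subset\{1,\dots,N\}$ is the probability that a uniform $j$-subset $\mathsf S$ satisfies $|\mathsf S\cap\mathsf T|=|\mathsf T|/2$. For $\mathsf T=\emptyset$ this equals $1$, and the corresponding eigenvector of $\cT_0\cT_0^*$ is $I$. For $\mathsf T\ne\emptyset$, Markov's inequality bounds it by $2j/N\le1-\beta_c/\Gamma$.

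\emph{Proof of (ii).} Fix $v$ and put $h_x=\ip{f_x}v$. The matrix $(\tR_{xb}^2)$ has row and column sums $O(N^{-2})$. So \eqref{eq:pisier}, with $p=4$, gives
\[
\sum_x\E|h_x-\E h_x|^4\lesssim N^2\sum_x\E\Big(\sum_b\tR_{xb}^2|h_b|^2\Big)^2\lesssim N^{-2}\sum_b\E|h_b|^4 .
\]
By symmetry, $\E f_x$ is a bounded multiple of $p_x$. Therefore
\[
\gamma\sum_x\E|h_x|^4\lesssim\gamma\sum_x|\ip{p_x}v|^4\le e^{-cN}\|v\|^4,
\]
where the last bound is Lemma \ref{lem:l4}. The left side of (ii) equals $\gamma\sum_x\E\ip v{\Psi_xv}\ip w{\Psi_xw}$, so (ii) follows from the Cauchy--Schwarz and Jensen inequalities.

\emph{Proof of (iii).} We apply \eqref{eq:pisier} to $\mathfrak S$ and to $\mathfrak S[I]$. The pair $(B,B')$ is the image of a standard Gaussian vector under a linear map of norm at most $\sqrt2$. By symmetry, it is enough to estimate the derivatives in $B$.

Let $\zeta_{xb}=\gamma\mathsf v(\tR^0_{xb})^2+(\tR^1_{xb})^2$. This matrix is symmetric and has row sums at most $e^{-cN}$. If $h_x=\tR_{xb}y_x$ for a fixed $b$, then
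\begin{equation}\label{eq:nf}
\gamma\Big\|\sum_xh_xf_x\Big\|^2+\gamma\Big\|\sum_xh_xf'_x\Big\|^2+\|\cT h\|_{\HS}^2\lesssim K^4\sum_x\zeta_{xb}|y_x|^2 .
\end{equation}
For the part coming from $\tR^0$, this follows from the triangle inequality and $\|h\|_1^2\le\mathsf v\|h\|^2$. For the part coming from $\tR^1$, it follows from \eqref{eq:tight}.

By \eqref{eq:der2}, $(\partial_b\cT)h=-\sqrt{N\gamma}\,f_b\sum_x\tR_{xb}h_xf_x'^*$. Using $\|\tR\|\lesssim1$ for the first bound and \eqref{eq:nf} for the second, we obtain
\begin{align*}
\sum_b\|(\partial_b\cT)h\|_{\HS}^2&\lesssim N\gamma K^4\|h\|^2,\\
\sum_b\|\cT(\partial_b\cT)^*Y\|_{\HS}^2&\lesssim NK^4\gamma\sum_{b,x}\zeta_{xb}|\ip{f_b}{Yf'_x}|^2\lesssim K^6e^{-cN}\|Y\|_{\HS}^2 .
\end{align*}
Hence $\|\sum_b(\partial_b\mathfrak S)^2\|\lesssim K^6e^{-cN}$.

Next, $\mathfrak S[I]=\gamma\sum_x\ip{f_x}{f'_x}f_xf_x'^*$ has derivative $-\sqrt N(Z_b+Z'_b)$, where
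\[
Z_b=\gamma f_bv_b^*,\qquad v_b=\sum_x\tR_{xb}\ip{f_x}{f'_x}f'_x,\qquad Z'_b=\gamma\sum_x\tR_{xb}\ip{f_b}{f'_x}f_xf_x'^* .
\]
By \eqref{eq:nf}, $\gamma\|v_b\|^2\lesssim K^8e^{-cN}$, and so $\|\sum_bZ_bZ_b^*\|\lesssim K^8e^{-cN}$. By \eqref{eq:tight}, $\gamma\sum_bv_bv_b^*\lesssim K^4$, and so $\|\sum_bZ_b^*Z_b\|\lesssim\gamma K^6$. Finally, for a unit vector $v$, \eqref{eq:nf} gives
\[
\sum_b\|Z'_bv\|^2\lesssim K^8\gamma\sum_{b,x}\zeta_{xb}|\ip{f'_x}v|^2\lesssim K^8e^{-cN},
\]
and the same bound holds for $Z_b'^*$.

Now \eqref{eq:pisier} and Jensen's inequality prove (iii) for each fixed $t$. The functions $f_x$ are Lipschitz with constant $e^{CN}$, so w.o.p.\ $\Psi_x(t)$ is H\"older continuous in $t$ with constant $e^{CN}$. A net argument makes the bound uniform in $t$.
\end{proof}

\section{Step 3: The flow on large scales}

\subsection{The stochastic flow}

Let $s=1-t$, and define
\[
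M_t=\E_tM,\qquad u_x=\E_tf_x,\qquad C_x=\Psi_x-u_xu_x^*\ge0,\qquad u_{xb}=-\sqrt N\,\E_t\tR_{xb}f_b .
\]
By \eqref{eq:der2} and the Clark--Ocone formula,
\[
M_0=0,\qquad\dd M_t=\sqrt\gamma\sum_b\Psi_b\,\dd B_b,\qquad\dd u_x=\sum_bu_{xb}\,\dd B_b .
\]

\begin{lemma}\label{lem:str}
W.o.p., the following hold for all $t$ and $x$.
\begin{enumerate}
\item[(a)] $\tr\Psi_x\lesssim1$, $\ \gamma\sum_b\Psi_b\lesssim1$, and $\gamma\sum_b(u_b-p_b)(u_b-p_b)^*\lesssim N^{-1/5}$.
\item[(b)] $u_{xb}u_{xb}^*\le\rho_{xb}\Psi_b$, where $\rho$ is symmetric, $\sum_b\rho_{xb}\lesssim N^{-1}$, and $\sum_{b:\,d(x,b)>\ell}\rho_{xb}\le e^{-cN}$.
\item[(c)] $\sum_y|\sum_b\ip{u_{yb}}{v_b}|^2\lesssim N\sum_b\ip{v_b}{\Psi_bv_b}$ for all vectors $(v_b)$.
\item[(d)] $C_x\le s\sum_b\omega'_{xb}u_bu_b^*+Z_x$, where $\omega'$ is symmetric and nonnegative with row sums $O(N^{-1})$, and $Z_x\ge0$ has trace at most $se^{-cN}$.
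\end{enumerate}
\end{lemma}

\begin{proof}
Doob's inequality and Lemma \ref{lem:frame} give $\sup_t\E_t\max_x\|f_x\|^2\lesssim1$ w.o.p. Then (a) follows from \eqref{eq:tight} and Jensen's inequality. Part (b) is the Cauchy--Schwarz inequality, with $\rho_{xb}=N\E_t\tR_{xb}^2$. Part (c) follows from Jensen's inequality and $\|\tR\|\lesssim1$. For (d), the conditional Gaussian Poincar\'e inequality and \eqref{eq:split} give
\[
C_x\le sN\sum_b\E_t\tR_{xb}^2f_bf_b^*\le\frac{2s}N\sum_b\omega_{xb}(u_bu_b^*+C_b)+2sN\sum_b\E_t(\tR^1_{xb})^2f_bf_b^* .
\]
The last matrix has trace at most $se^{-cN}$. Iterating this inequality proves (d).
\end{proof}

We stop all processes if a conclusion of Lemma \ref{lem:cov}(iii) or Lemma \ref{lem:str} fails. Put $\varrho_t=\int_t^1\sigma_{t'}\dd t'$, and let $m$ be the solution of $m^{-1}=-z-\varrho_0m$ with $\im m>0$. Since $\varrho_0=1+o(1)$, we have $m=m_{\rm sc}(z)+o(1)$, $|m|\asymp1$ and $\im m\asymp1$. Define
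\[
z_t=z+\varrho_tm,\qquad g=g_t=(M_t-z_t)^{-1},\qquad r=r_t=s+\eta .
\]
Then $g_0=m$ and $\im z_t\asymp r$. The matrix $g$ is complex symmetric, $\|g\|\lesssim r^{-1}$, and Ward's identity reads $g^*g=\im g/\im z_t$. By It\^o's formula,
\[
\dd g=-g\,\dd M_t\,g+g\cL g\,\dd t,\qquad\cL=S_t[g]-\sigma_tm .
\]
We follow the quantities
\[
G_{xy}=\ip{u_x}{gu_y},\qquad X_{xy}=\ip{u_x}{(g-m)u_y},\qquad X_*=\max_{x,y}|X_{xy}|,\qquad h_{xb}=\|\Psi_b^{1/2}gu_x\|^2,
\]
and we stop also when $X_*$ reaches $1$.

Ward's identity and Lemma \ref{lem:str}(a),(d) give
\begin{gather}
|G_{xy}|+h_{xb}+\|\Psi_x^{1/2}g\Psi_y^{1/2}\|_{\HS}\lesssim1,\qquad
\tr g\Psi_xg^*+\gamma\sum_bh_{xb}\lesssim r^{-1},\label{eq:b1}\\
\tr gC_xg^*\lesssim(s+e^{-cN})r^{-1},\label{eq:b2}\\
\|\Psi_x^{1/2}(g-m)\Psi_y^{1/2}\|_{\HS}\lesssim X_*+e^{-cN},\qquad
\|C_x^{1/2}(g-m)\Psi_y^{1/2}\|_{\HS}\lesssim\sqrt s\,X_*+e^{-cN}.\label{eq:b3}
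\end{gather}
In each case the remainder $Z_x$ is harmless, because its trace carries a factor $s\le r$. For instance, $\ip{gu_y}{Z_xgu_y}\le se^{-cN}\|gu_y\|^2\lesssim e^{-cN}$.

Write $\cL=S_t[g-m]+m(S_t[I]-\sigma_t)$. For any matrices $Y_b$ we have $\|\gamma\sum_b\Psi_b^{1/2}Y_b\Psi_b^{1/2}\|\lesssim\max_b\|Y_b\|$, and the same holds if an outer factor is replaced by the square root of a smaller positive matrix. Thus \eqref{eq:b3} gives
\begin{equation}\label{eq:L}
\|\cL\|\lesssim X_*+e^{-cN},\qquad\Big\|\cL-\gamma\sum_bX_{bb}u_bu_b^*\Big\|\lesssim\sqrt s\,X_*+e^{-cN}.
\end{equation}

It\^o's formula for $G$ reads
\begin{equation}\label{eq:dG}
\dd G_{xy}=\sum_b(\Theta_0^b+\Theta_1^b)_{xy}\,\dd B_b+(L_{xy}+\mathcal D_{xy})\,\dd t,
\end{equation}
where $L_{xy}=\ip{u_x}{g\cL gu_y}$ and
\begin{align*}
(\Theta_0^b)_{xy}&=-\sqrt\gamma\,G_{xb}G_{by},\\
(\Theta_1^b)_{xy}&=-\sqrt\gamma\ip{u_x}{gC_bgu_y}+\ip{u_{xb}}{gu_y}+\ip{u_x}{gu_{yb}},\\
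\mathcal D_{xy}&=\sum_b\ip{u_{xb}}{gu_{yb}}-\mathcal W_{xy}-\mathcal W_{yx},\qquad
\mathcal W_{xy}=\sqrt\gamma\sum_b\ip{u_{xb}}{g\Psi_bgu_y}.
\end{align*}
The equation for $X_{xy}$ is the same, except that $g$ is replaced by $g-m$ in the three terms that contain it only once. Splitting the sum at distance $\ell$ from $x$, we get
\[
|\mathcal W_{xy}|\lesssim\sqrt\gamma\sum_b\sqrt{\rho_{xb}h_{yb}}\lesssim e^{-cN}r^{-1/2}.
\]
Lemma \ref{lem:str}(b) and \eqref{eq:b3} now yield
\begin{equation}\label{eq:dX}
\dd X_{xy}=\dd\mathcal N_{xy}+\dd\mathcal N'_{xy}+\big(L_{xy}+O(X_*+e^{-cN}r^{-1/2})\big)\dd t,\qquad|L_{xy}|\lesssim\|\cL\|/r,
\end{equation}
with martingales satisfying
\begin{equation}\label{eq:qv}
\dd[\mathcal N_{xy}]\lesssim\max_{x'}\gamma\sum_bh_{x'b}^2\,\dd t,\qquad\dd[\mathcal N'_{xy}]\lesssim N^{-1}(X_*^2+e^{-cN})\,\dd t .
\end{equation}

\subsection{Estimates on large scales}

Define
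\[
q=\max_x\gamma\sum_y|G_{xy}|^4,\qquad T^+=\gamma\,G\circ G,\qquad T^-=\gamma\,G\circ\bar G,\qquad T_\perp=\Pi T^-\Pi,
\]
where $\Pi$ is the projection onto the vectors in $\C^n$ with zero sum. Fix a small constant $\fd>0$, and put $s_0=e^{-\fd N}$ and $t_0=1-s_0$. We take $\fa\le\fd/10$, and $\fd$ so small that $\eta\le s_0$. The constants $c,C$ do not depend on $\fd$ or $\fa$.

\begin{lemma}\label{lem:early}
If $\fd$ is sufficiently small, then with probability at least $1-e^{-20N}$ the flow is not stopped before $t_0$, and at time $t_0$
\[
X_*+q\le e^{-cN},\qquad\|T^+\|\lesssim1,\qquad\|T_\perp\|=o(1/s_0).
\]
\end{lemma}

\begin{proof}
\emph{Entries.} Apply Lemma \ref{lem:cov}(ii),(iii) with $v=w=gu_x$. This gives
\[
\gamma\sum_y|G_{xy}|^4\le\gamma\sum_bh_{xb}^2\lesssim e^{-cN}r^{-4}.
\]
Let $\bar X$ be the running maximum of $X_*$. By \eqref{eq:mart} and \eqref{eq:L}--\eqref{eq:qv},
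\[
\bar X(t)\lesssim e^{-cN}r^{-2}+\Big(\int_0^t\bar X^2\,\dd t'\Big)^{1/2}+\int_0^t\frac{\bar X}{r}\,\dd t' .
\]
The middle term is at most $(\bar X(t)\int_0^t\bar X\,\dd t')^{1/2}$. By Young's and Gr\"onwall's inequalities, $\bar X(t)\lesssim e^{-cN}r^{-C}$. For small $\fd$ this proves the bounds on $X_*$ and $q$, and it gives $\|\cL\|\le e^{-cN}$ for $t\le t_0$.

\emph{Two resolvents.} Let $(g',\mu)$ be either $(g,m^2)$ or $(\bar g,|m|^2)$, and define the map $\cG_t[Y]=gYg'$. By It\^o's formula,
\[
\dd\cG=\big(\cG\bar S_t\cG+O(e^{-cN}r^{-4})\big)\dd t+\sum_b\cG_b\,\dd B_b,\qquad\cG_b[Y]=-\sqrt\gamma\,(g\Psi_bgYg'+gYg'\Psi_bg').
\]
The corresponding deterministic equation has the solution $\cK_t=(\mu^{-1}-\int_0^t\bar S_{t'}\dd t')^{-1}$. Since $|m|^{-2}=\varrho_0+\eta/\im m$, Lemma \ref{lem:cov}(i) shows that $\cK_t=O(1)$ on traceless matrices. The identity matrix is an eigenvector of $\cK_t$. Its eigenvalue is $O(r^{-1})$ if $\mu=|m|^2$. It is $O(1)$ if $\mu=m^2$, because $\arg m$ stays away from $0$ and $\pi$.

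Let $\Delta=\cG-\cK$ and $\nu(t)=\sup_{t',t''}\|\bar S_{t'}^{1/2}\Delta_t\bar S_{t''}^{1/2}\|$. Expanding $\Psi_b$ in its eigenvectors and using Lemma \ref{lem:cov}(ii), we find for any matrix $Z$ that
\[
\|\bar S_{t'}^{1/2}[g\Psi_bZ]\|_{\HS}\le e^{-cN}\|g\|(\tr\Psi_b)^{1/2}\|\Psi_b^{1/2}Z\|_{\HS},
\]
and similarly for $Z\Psi_bg'$. Hence $\sum_b\|\bar S_{t'}^{1/2}\cG_b[Y]\|_{\HS}^2\lesssim e^{-cN}r^{-6}\|Y\|_{\HS}^2$. The adjoint of $\cG_b$ has the same form and satisfies the same bound. We apply \eqref{eq:mart} on a net of pairs $(t',t'')$, and use
\[
\cG\bar S_t\cG-\cK\bar S_t\cK=\Delta\bar S_t\cK+\cK\bar S_t\Delta+\Delta\bar S_t\Delta .
\]
The result is
\[
\nu(t)\lesssim e^{-cN}r^{-C}+\int_0^t\Big(\frac\nu r+\nu^2\Big)\dd t' .
\]
By continuity and Gr\"onwall's inequality, $\nu(t_0)\le e^{-cN}$ for small $\fd$.

At time $t_0$, put $\mathcal Uh=\sqrt\gamma\sum_xh_xu_xu_x^*$. Then $T^\pm=\mathcal U^*\cG\,\mathcal U$, and $\mathcal U\mathcal U^*\le S_{t_0}\le\bar S_{t_0}+e^{-cN}$. Therefore $\|\mathcal U^*\Delta\,\mathcal U\|\lesssim\nu(t_0)+e^{-cN}r^{-2}\lesssim1$. This gives $\|T^+\|\lesssim1$. It also gives
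\[
T^-=O(r^{-1})\,n^{-1}\pi\pi^*+O(1),\qquad\pi_x=\|u_x\|^2 .
\]
Taking the trace in the last bound of Lemma \ref{lem:str}(a) yields
\begin{equation}\label{eq:pi}
n^{-1}\sum_x(\pi_x-1)^2=o(1),
\end{equation}
at all times. This proves the bound on $T_\perp$.
\end{proof}

\section{Step 4: The flow on small scales}

Put
\[
Q=e^{-\fa N},\qquad\Lambda=Q^{1/3},\qquad\varepsilon=\sqrt{s_0}\le Q^5 .
\]
We take $\fd$ so small that all the errors $e^{-cN}$ above are at most $s_0$. For $t\ge t_0$ we have $r\le2\varepsilon^2$ and $(Dr)^{-1}\le Q^2$. Let $\theta>0$ be a small absolute constant. We stop the flow at the first time $t\ge t_0$ at which one of the inequalities
\begin{equation}\label{eq:boot}
X_*\le\Lambda,\qquad rq\le Q,\qquad r\|T^+\|\le Q^{1/5},\qquad r\|T_\perp\|\le\theta
\end{equation}
becomes an equality. By Lemma \ref{lem:early}, they are all strict at $t_0$. We show that, w.o.p., each of them holds with an extra factor $1/2$ up to the stopping time. Then the flow reaches $t=1$, where $M_1=M$, $u_x=f_x$ and $z_1=z$, and the first inequality is Lemma \ref{lem:ll}. We will use $\int_{t_0}^tr^{-k}\dd t'\le r_t^{1-k}$ for $k\ge2$, and $\int_{t_0}^1r^{-1}\dd t\lesssim N$.

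\subsection{Row estimates}

For a symmetric matrix $Z$, put $\rn Z^2=\gamma\max_x\sum_y|Z_{xy}|^2$. For a family $(Z^b)$, put $\rn Z^2=\gamma\max_x\sum_{y,b}|Z^b_{xy}|^2$.

\begin{lemma}\label{lem:row}
Up to the stopping time, $\|G\|\lesssim(\gamma r)^{-1}$, $\max_{x,y}|L_{xy}|\lesssim\Lambda r^{-1}$, and
\[
\rn G\lesssim r^{-1/2},\quad\rn{\Theta_0}\lesssim r^{-1},\quad\rn{\Theta_1}\lesssim\varepsilon r^{-1},\quad\rn L\lesssim\Lambda r^{-3/2},\quad\rn{\mathcal D}\lesssim\varepsilon r^{-3/2}.
\]
\end{lemma}

\begin{proof}
We use repeatedly that $\gamma\sum_y|\ip v{u_y}|^2\lesssim\|v\|^2$. Together with \eqref{eq:b1} and \eqref{eq:L}, this gives the bounds on $G$, $\Theta_0$ and $L$. The three terms of $\Theta_1$ contribute to $\rn{\Theta_1}^2$, up to constants, at most
\[
\gamma\sum_b(\tr gC_bg^*)\,h_{xb}\lesssim\varepsilon^2r^{-2},\qquad
\sum_b\rho_{xb}\tr g\Psi_bg^*\lesssim r^{-1},\qquad
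\gamma\sum_{y,b}\rho_{yb}h_{xb}\lesssim r^{-1},
\]
where we used \eqref{eq:b2} and Lemma \ref{lem:str}(b).

For $\mathcal D$, fix the row $x$. By Lemma \ref{lem:str}(b),(c) and \eqref{eq:b1},
\[
\gamma\sum_y\Big|\sum_b\ip{u_{xb}}{gu_{yb}}\Big|^2\lesssim N\gamma\sum_b\rho_{xb}\lesssim1,\qquad
\gamma\sum_y|\mathcal W_{yx}|^2\lesssim N\gamma^2\sum_bh_{xb}\lesssim r^{-1}.
\]
Finally, $\mathcal W_{xy}=\ip{u_y}{gv}$, where $v=\sqrt\gamma\sum_b\Psi_bgu_{xb}$ satisfies $\|v\|^2\lesssim\sum_b\|\Psi_b^{1/2}gu_{xb}\|^2\lesssim1$. Hence $\gamma\sum_y|\mathcal W_{xy}|^2\lesssim r^{-2}$. Since $r\le2\varepsilon^2$, the claims follow.
\end{proof}

\subsection{Operator norms of the Hadamard squares}

Write $T=T^\pm=\gamma\,G\circ G'$, where $G'$ is $G$ or $\bar G$, and let $\Theta=\Theta_0+\Theta_1$. The covariation of the two $\Theta_0$ terms in \eqref{eq:dG} is exactly $T^2$. By Lemma \ref{lem:row} and the Cauchy--Schwarz inequality, all other drift terms have absolute row and column sums $O(\Lambda r^{-2})$. Hence
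\begin{equation}\label{eq:dT}
\dd T=\big(T^2+O(\Lambda r^{-2})\big)\dd t+\sum_bT_b\,\dd B_b,\qquad T_b=\gamma(\Theta^b\circ G'+G\circ\Theta'^b),
\end{equation}
with the error in operator norm. We claim that
\begin{equation}\label{eq:Tvar}
\sum_b\|T_bv\|^2\lesssim Q^{1/2}r^{-3}\|v\|^2 .
\end{equation}
As $T_b$ is complex symmetric, the same bound then holds for $T_b^*$.

By the Cauchy--Schwarz inequality, $\Theta_1$ contributes at most $C\rn{\Theta_1}^2\rn G^2\|v\|^2\lesssim\varepsilon^2r^{-3}\|v\|^2$. The two terms containing $\Theta_0$ are treated alike. The first contributes
\[
\gamma^3\sum_{x,b}|G_{xb}|^2|Y_{xb}|^2,\qquad Y=G'\operatorname{diag}(v)\,G .
\]
Let $\lambda=Q^{1/2}$. The pairs with $|G_{xb}|^2\le\lambda$ give at most
\[
\gamma^3\lambda\|Y\|_{\HS}^2\le\gamma^3\lambda\|G\|^2\|\operatorname{diag}(v)G\|_{\HS}^2\lesssim\lambda r^{-3}\|v\|^2 .
\]
For the other pairs we use $\gamma^2|Y_{xb}|^2\le k_xk_b$, where $k=T^-|v|$ has norm $O(r^{-1}\|v\|)$. The symmetric matrix $\gamma|G_{xb}|^2\mathbf 1(|G_{xb}|^2>\lambda)$ has row sums at most $q/\lambda$. So these pairs give at most $(q/\lambda)\|k\|^2\lesssim Q\lambda^{-1}r^{-3}\|v\|^2$. This proves \eqref{eq:Tvar}.

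Integrating \eqref{eq:dT} from $t_0$, and using \eqref{eq:mart} and Lemma \ref{lem:early}, we obtain
\[
r\|T^+\|\lesssim s_0+Q^{2/5}+\Lambda+\sqrt N\,Q^{1/4}=o(Q^{1/5}).
\]
For $T_\perp$ we use
\[
\Pi(T^-)^2\Pi=T_\perp^2+n^{-1}(\Pi T^-\mathbf 1)(\Pi T^-\mathbf 1)^* .
\]
Lemma \ref{lem:str}(a) gives $\gamma\sum_yu_yu_y^*=I+o(1)$. By Ward's identity,
\[
(T^-\mathbf 1)_x=(1+o(1))\|gu_x\|^2=\frac{\pi_x\im m+o(1)}{\im z_t}.
\]
By \eqref{eq:pi}, $n^{-1}\|\Pi T^-\mathbf 1\|^2=o(r^{-2})$. Therefore $r\|T_\perp\|\le\theta^2+o(1)\le\theta/2$.

\subsection{Fourth moments of the rows}

Fix $x$. Let $q_x=\gamma\sum_y|G_{xy}|^4$, and put $k_y=|G_{xy}|^2$ and $v_y=k_y\bar G_{xy}$. By It\^o's formula and Lemma \ref{lem:row}, the drift of $q_x$ is at most
\[
C_1\gamma\ip k{T^-k}+C\varepsilon r^{-2}+4\gamma\sum_y|G_{xy}|^3|L_{xy}|,
\]
where $C_1$ is an absolute constant. Here the first term comes from $\Theta_0$, and the second from $\Theta_1$ and $\mathcal D$.

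The row sums of $T^-$ are $O(r^{-1})$, so the entries of $T^--T_\perp$ are $O((nr)^{-1})$. Also $\|k\|_1\lesssim(\gamma r)^{-1}$. Hence
\[
\gamma\ip k{T^-k}\le\theta Qr^{-2}+CD^{-1}r^{-3}\le(\theta Q+CQ^2)r^{-2}.
\]
By H\"older's inequality, the last term of the drift is at most
\[
4q^{3/4}\big(\rn L^2\max_y|L_{xy}|^2\big)^{1/4}\lesssim Q^{3/4}\Lambda r^{-2}=Q^{13/12}r^{-2}.
\]
We choose $\theta\le1/10$ with $C_1\theta\le1/4$. Then the drift is at most $(1/4+o(1))Qr^{-2}$.

We turn to the quadratic variation of $q_x$. The contribution of $\Theta_1$ to its rate is at most $C\gamma\|v\|^2\rn{\Theta_1}^2\lesssim\varepsilon^2Qr^{-3}$. The contribution of $\Theta_0$ is at most a constant times
\[
\gamma^3\sum_bk_b|(Gv)_b|^2 .
\]
Let $\lambda=Q^{2/3}$ and $\mathcal B=\{y:k_y>\lambda\}$. Then $\gamma|\mathcal B|\le q/\lambda^2$ and $\gamma\sum_{\mathcal B}k_y\le q/\lambda$. Write $v=v'+v''$, where $v''$ is the restriction of $v$ to $\mathcal B$. First,
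\[
\gamma^3\sum_{b\notin\mathcal B}k_b|(Gv')_b|^2\le\gamma^3\lambda\|G\|^2\|v'\|^2\lesssim\lambda^2qr^{-2}.
\]
Second, H\"older's inequality gives $|(Gv')_b|\le q/\gamma$, so that
\[
\gamma^3\sum_{b\in\mathcal B}k_b|(Gv')_b|^2\le q^3/\lambda .
\]
Third, $|(Gv'')_b|^2\le(\sum_{y\in\mathcal B}|G_{by}|^4)^{1/2}(q/\gamma)^{3/2}$. The Cauchy--Schwarz inequality in $b$ then gives
\[
\gamma^3\sum_bk_b|(Gv'')_b|^2\le\gamma^3\Big(\frac q\gamma\Big)^{3/2}\Big(\frac q\gamma\Big)^{1/2}\Big(\frac{|\mathcal B|q}\gamma\Big)^{1/2}\le q^3/\lambda .
\]
The rate of the quadratic variation is thus $O(Q^{7/3}r^{-3})$. By \eqref{eq:mart} and Lemma \ref{lem:early},
\[
rq\le e^{-cN}+(1/4+o(1))Q+C\sqrt N\,Q^{7/6}\le Q/2 .
\]

\subsection{Entries of the resolvent}

By Lemma \ref{lem:str}(d),
\[
h_{xb}\lesssim|G_{xb}|^2+\sum_{b'}\omega'_{bb'}|G_{xb'}|^2+e^{-cN}.
\]
Together with \eqref{eq:b1}, this gives $\gamma\sum_bh_{xb}^2\lesssim Q/r$. We insert this bound and the second estimate in \eqref{eq:L} into \eqref{eq:dX} and \eqref{eq:qv}. Using \eqref{eq:mart} and Lemma \ref{lem:early}, we obtain, uniformly in $x,y$,
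\begin{equation}\label{eq:last}
X_{xy}(t)=\int_{t_0}^t\gamma\sum_bG_{xb}X_{bb}G_{by}\,\dd t'+O(NQ^{1/2}).
\end{equation}
For $x=y$, the integrand is $\sum_bT^+_{xb}X_{bb}$. The matrix $rT^+$ has norm $O(1)$ on $\ell^\infty$ and norm at most $Q^{1/5}$ on $\ell^2$. Fix $p\ge2$ so large that $n^{1/p}\le Q^{-1/12}$. By the Riesz--Thorin theorem,
\[
\int_{t_0}^t\|T^+\|_{\ell^p\to\ell^p}\,\dd t'\lesssim NQ^{2/(5p)}=o(1).
\]
Taking the $\ell^p$ norm of the diagonal in \eqref{eq:last}, we conclude that
\[
\max_x|X_{xx}|\lesssim n^{1/p}NQ^{1/2}\le NQ^{5/12}.
\]
We substitute this into \eqref{eq:last} and use $\rn G^2\lesssim r^{-1}$. This gives $X_*\lesssim N^2Q^{5/12}=o(\Lambda)$.

All four inequalities in \eqref{eq:boot} have been improved. This proves Lemma \ref{lem:ll}, and with it Theorem \ref{thm:ex}(b). \qed

\appendix

\section{A deterministic estimate}

The following bound was used in Step 2. The proof is the interpolation argument of Stein and Tomas \cite{Tom}.

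\begin{lemma}\label{lem:l4}
If $j\in\mathcal J$ and $j\ge\alpha_0N$, then $\gamma\sum_x|\ip{p_x}v|^4\le e^{-cN}\|v\|^4$ for all $v$ in the range of $P$.
\end{lemma}

\begin{proof}
The left side equals $\gamma^{-1}\|v\|_4^4$. Since $P=PP^*$, it suffices to show that $\|P\|_{\ell^{4/3}\to\ell^4}^2\le\gamma e^{-cN}$.

Let $d=d(x,y)$ and $d'=\min(d,N-d)$. The number $nP_{xy}$ is the coefficient of $\zeta^j$ in $(1-\zeta)^d(1+\zeta)^{N-d}$. Put $\alpha=j/N$ and $\rho=\alpha/(1-\alpha)$. Cauchy's estimate on the circle $|\zeta|=\rho$ gives
\[
n|P_{xy}|\le\rho^{-j}(1+\rho^2)^{d'}(1+\rho)^{N-2d'}.
\]
Since $D\ge\rho^{-j}(1+\rho)^N/(N+1)$, it follows that
\[
|P_{xy}|\le\gamma(N+1)\big(\alpha^2+(1-\alpha)^2\big)^{d'}.
\]
We also have $|P_{xy}|\le\gamma$. Write $P=P'+P''$, where $P'$ keeps the entries with $d'\le\ell$. Then
\[
\|P'\|_{1\to\infty}\le\gamma,\quad\|P'\|_{2\to2}\le2\gamma\mathsf v\le e^{-cN},\qquad\|P''\|_{1\to\infty}\le\gamma e^{-cN},\quad\|P''\|_{2\to2}\le2 .
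\]
The Riesz--Thorin theorem, applied to each part, completes the proof.
\end{proof}

\end{document}
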